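\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Cl}{\mathcal{C}}

\begin{document}
\begin{frontmatter}
\title{Exact loss of ergodicity in a quantum hopping model\\ at every density and every coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations by Matsuyama indicate that a Hubbard-like hopping model in discrete Euclidean time loses ergodicity at high density and strong repulsion. We prove that ergodicity is lost exactly, at every filling strictly between empty and full and for all couplings. On a large $L\times L$ lattice, the configurations reachable from any given start carry at most a fraction $e^{-\gamma L^2}$ of the Boltzmann weight. For the Metropolis algorithm this holds whenever the time extent $N_t$ is divisible by 4, which includes the simulated value $N_t=100$. When $N_t$ is divisible by 48 it holds for every algorithm that changes at most $N_t/48$ consecutive positions on each trajectory, even if all particles are updated at once. The cause is a family of finite, explicitly constructed clusters of trajectories that lock one another in place. We also exhibit starting configurations whose hopping rates differ permanently, and find the threshold for positivity of the transfer matrix.
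\end{abstract}
\end{frontmatter}

\section{Introduction}

Whether a translation-invariant many-body system can keep a permanent memory of its initial state has become a much studied question. Matsuyama \cite{M} examined it in Euclidean time, for a hopping model with two types of particles, an exclusion rule and an on-site repulsion. Monte Carlo averages at 50\% and 60\% filling depended strongly on the starting configuration. At 30\% filling the system appeared ergodic, and without repulsion the differences faded in longer runs. It was proposed that the effect belongs to the dense system of trajectories rather than to one algorithm. Simulations cannot, however, distinguish broken ergodicity from slow relaxation, and we know of no later proof for this model.

Some obstructions to world-line Monte Carlo are well established. Local moves conserve winding numbers \cite{HGS}, Hastings designed Hamiltonians with more severe topological obstructions \cite{H}, and world lines of hard-core bosons have been classified by their braiding \cite{Lingua}. Frozen configurations are also known in three-dimensional tiling problems \cite{FKMS,ASV}. The closest precedent for our result is due to Madras and Sokal \cite{MS}. They proved that, for any finite set of local length-conserving moves on a self-avoiding walk, each ergodic class is an exponentially small fraction of the whole space. We follow their strategy, which is to find a frozen pattern and then to show, in the spirit of Kesten \cite{Kesten}, that it occurs with positive density. The analogous property of Hamiltonian dynamics is called strong fragmentation \cite{Sala,KHN}.

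The difficulty in the hopping model is to find the pattern. Exclusion acts only at equal times, and two particles may exchange sites in one step, so trajectories can pass through each other. We nevertheless construct finite clusters of trajectories that resist all moves local in Euclidean time. It follows that every ergodic class has exponentially small weight, with no need for high density or repulsion. This happens on lattices so large that no trajectory can wind around the torus.

\section{The model}

There are $m$ spin up and $m$ spin down particles, all distinguishable, on a periodic $L\times L$ lattice. We write $n_p=2m$. The filling is $m/L^2$, so that half-filling means $n_p=L^2$. Throughout, $L\to\infty$ with $m/L^2\to\rho\in(0,1)$ and all other parameters fixed.

A configuration assigns to each particle a trajectory of period $N_t$. In one time step each coordinate changes by $0$ or $\pm1$, and particles of equal spin never occupy the same site at the same time. The Boltzmann distribution of \cite{M} is
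\begin{equation}
 \mathbb P=Z^{-1}e^{-S},\qquad S=\kappa J+UD .
\end{equation}
Here $J$ is the total number of hops, that is, of steps in which a particle changes site, and $D$ is the number of doubly occupied space-time points. The couplings $\kappa$ and $U$ are finite real numbers. We call the position of one particle at one time a \emph{bead}. A trajectory without hops is \emph{static}.

\subsection{The transfer matrix}

A Hermitian Hamiltonian $H=-\log\T$ exists when the transfer matrix $\T$ is positive definite. Positivity was assumed in \cite{M}. It can be decided as follows.

\begin{proposition}\label{pos}
For $\kappa>\log4$ the transfer matrix is positive definite. For $\kappa<\log4$ it has a negative eigenvalue for all large $L$. Both statements hold for every $U$ and $\rho$.
\end{proposition}

\begin{proof}
On the space of states obeying exclusion, with projector $\Pi$,
\[
 \T=e^{-U\hat D/2}\,\Pi K^{\otimes n_p}\Pi\,e^{-U\hat D/2}.
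\]
The operator $\hat D$ counts doubly occupied sites. The one-particle matrix $K$ equals 1 on the diagonal and $e^{-\kappa}$ between nearest or next-nearest neighbors. Its eigenvalues are
\[
 \lambda(p)=1+e^{-\kappa}\bigl[(1+2\cos p_1)(1+2\cos p_2)-1\bigr]\ \ge\ 1-4e^{-\kappa}.
\]
For $\kappa>\log 4$, therefore, $K$ and $\T$ are positive definite.

For the converse, fix all particles but one outside a $w\times w$ square, which is possible for large $L$. Let the last particle range over the square. The resulting principal submatrix of $\T$ is a positive multiple of $K$ restricted to the square. This restriction has eigenvalues $\lambda(p)$ with $p_i\in\{\pi/(w+1),\dots,w\pi/(w+1)\}$. The smallest tends to $1-4e^{-\kappa}$ as $w\to\infty$. If $\kappa<\log4$ it is negative for some $w$, and the variational principle gives a negative eigenvalue of $\T$.
\end{proof}

The results below do not require positivity.

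\subsubsection{Ergodicity}

A \emph{move} takes one allowed configuration to another. The Metropolis algorithm of \cite{M} is a succession of moves that each displace one bead to a nearest or next-nearest site. More generally, a move has \emph{range $r$} if it displaces at most $r$ consecutive beads on any one trajectory. It may act on any number of particles, and on many separate stretches of each trajectory. Examples are regrowing a segment of $r$ beads, exchanging such segments between particles, and resampling $r$ entire time slices.

We consider two settings:
\begin{itemize}
\item[(A)] all single-bead moves, with $N_t$ divisible by $4$;
\item[(B)] all moves of range $r$, with $N_t$ divisible by $48k$ for some integer $k\ge r$.
\end{itemize}
In (B) one may take $r=N_t/48$. This is optimal up to the constant, since a move of range $N_t$ is unrestricted.

Two configurations belong to the same \emph{ergodic class} if they are connected by these moves together with relabelings of particles of equal spin. Allowing relabelings ensures that classes differ by more than the names of the particles. A simulation stays in one class whatever its update order, acceptance rule or annealing schedule.

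A finite set of trajectories of equal spin is a \emph{locked cluster} if no move displaces any of its beads, in any configuration containing it. The reverse of a move is again a move, so a locked cluster can be neither destroyed nor created. Its presence at a given position is constant on each class.

\subsection{Observables of the hopping model}

As in \cite{M}, let $\mathrm{hop}(t)$ be the fraction of particles that hop, averaged over the two steps adjacent to time $t$. The hopping rate and the hopping susceptibility are
\[
 h=\frac1{N_t}\sum_t\mathrm{hop}(t)=\frac{J}{n_pN_t},\qquad
 \chi_{hop}=\frac{n_p}{N_t}\sum_t\mathrm{Var}\,\mathrm{hop}(t).
\]

\section{Results}

We first construct locked clusters in settings (A) and (B). The main theorem follows in Section~\ref{main}. From now on $L$ is taken large compared with $N_t$, so no trajectory winds and we may use planar coordinates.

\subsection{A locked cluster for single-bead moves}

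Let $\be(t)=(1,0),(0,1),(-1,0),(0,-1)$ for $t\equiv0,1,2,3\pmod4$. The \emph{rotor} consists of the eight trajectories
\begin{equation}
 \bu\pm\be(t),\qquad \bu\in\{0,1\}^2 .
\end{equation}

\begin{lemma}\label{rotor}
In setting (A) the rotor is a locked cluster.
\end{lemma}

\begin{proof}
At time $t$ the eight beads fill the $4\times2$ or $2\times4$ rectangle $\{0,1\}^2+\{-1,0,1\}\be(t)$, one per site, so exclusion holds. The predecessor and successor of a bead $\bu\pm\be(t)$ are $\bu+\be(t+1)$ and $\bu-\be(t+1)$, in some order. The only sites within one step of both are $\bu-\be(t)$, $\bu$ and $\bu+\be(t)$. All three are occupied.
\end{proof}

\subsection{Locked clusters for all moves of finite range}

Exchanging two beads destroys the rotor, so setting (B) needs a different construction. A trajectory running diagonally at full speed is rigid between its turns. We shall arrange that every turn rests against a wall of other beads, themselves far from turning. The cluster consists of eight triangular groups of particles. Four circulate around a tilted rectangle and four around its mirror image, and each stream supplies the walls for the other.

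\subsubsection{Construction}

Fix $k\ge1$. A \emph{label} is a triple $\alpha=(a,b,c)$ of non-negative integers with
\begin{equation}\label{sum}
 a+b+c=k-1 .
\end{equation}
Define
\begin{equation}\label{legs}
 \bg_\alpha(s)=
 \begin{cases}
 (s-2a,\ s+2k+1+2c), & -3k-1-c\le s\le k+a,\\
 (s-2a,\ 6k-1-2b-s), & k+a\le s\le 5k-1-b .
 \end{cases}
\end{equation}
We call these the \emph{long leg} and the \emph{short leg}. By (\ref{sum}) they agree at $s=k+a$, and
\[
 \bg_{(a,b,c)}(5k-1-b)=(3k+1+b+2c,\ k-b)=-\bg_{(c,a,b)}(-3k-1-b).
\]
The paths therefore extend consistently to all integer $s$ by the rule
\begin{equation}\label{ext}
 \bg_{(a,b,c)}(s+8k)=-\bg_{(c,a,b)}(s).
\end{equation}
Applying (\ref{ext}) six times shows that $48k$ is a period. The velocity runs cyclically through $(1,1)$, $(1,-1)$, $(-1,-1)$, $(-1,1)$, so each turn reverses exactly one coordinate. The legs in (\ref{legs}) last $4k+1+a+c$ and $3k+c$ steps. Both coordinates stay in $[-5k+1,5k-1]$. For $k=1$ the path is the rectangle with corners $(-4,-1)$, $(1,4)$, $(4,1)$, $(-1,-4)$.

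Let $R(x,y)=(-x,y)$ and put
\begin{equation}\label{blocks}
 \bz_{j,\alpha}(t)=R^j\bg_\alpha(t-2kj),\qquad j=0,\dots,7 .
\end{equation}
Each of these paths carries a \emph{block} of four particles, with trajectories $\bz_{j,\alpha}(t)+\bu$ for $\bu\in\{0,1\}^2$. The cluster $\Gamma_k$ consists of all these particles. There are $16k(k+1)$ of them, confined to a square of side $10k$, and each hops at every step.

\begin{lemma}\label{excl}
The trajectories of $\Gamma_k$ obey exclusion.
\end{lemma}

\begin{proof}
Every $\bz_{j,\alpha}(t)$ is congruent to $(t,t+1)$ modulo 2. Two blocks can therefore overlap only if their positions $\bz$ coincide. By (\ref{ext}), the position of a block at time $t$ can be written as
\[
 \epsilon R^j\bg_\beta(s),\qquad t=s+2kj+8kn,\qquad \epsilon=(-1)^n .
\]
Here $\beta=(a,b,c)$ is the block's label shifted cyclically $n$ times, and
\begin{equation}\label{range}
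 -3k-1-c\le s<5k-1-b .
\end{equation}
Suppose that another block, described by primed symbols, has the same position at time $t$. The difference $s-s'$ is a multiple of $2k$, and it is an odd multiple if $j-j'$ is odd. On the other hand, twice the difference of any two label entries is smaller than $2k$ in absolute value. We also note from (\ref{legs}) that
\begin{equation}\label{diag}
\begin{aligned}
 y-x&=4k-1-2b\in(0,4k)&&\text{on the long leg},\\
 x+y&=4k+1+2c>4k&&\text{on the short leg}.
\end{aligned}
\end{equation}
On the short leg $y-x$ decreases from $4k-1-2b$ to $-(4k-1-2a)$. Thus $|y-x|<4k$ on both legs.

\emph{Case 1: $j-j'$ is odd.} The reflection $R$ interchanges $y-x$ and $x+y$. The common position therefore satisfies both $|y-x|<4k$ and $|x+y|<4k$, and by (\ref{diag}) both blocks are on long legs. If $\epsilon=\epsilon'$, the second coordinates give $s-s'=2(c'-c)$. If $\epsilon=-\epsilon'$, the first coordinates give $s-s'=2(a-a')$. Neither is an odd multiple of $2k$.

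\emph{Case 2: $j-j'$ is even and $\epsilon=-\epsilon'$.} Then $\bg_\beta(s)=-\bg_{\beta'}(s')$. The signs in (\ref{diag}) exclude two long legs and two short legs, so let $s$ be on the long leg and $s'$ on the short one. The second coordinates give $s'-s-8k=2(c-b')$, whence $s'=s+8k$ and $b'=c$. But then $s'\ge5k-1-b'$, contrary to (\ref{range}).

\emph{Case 3: $j-j'$ is even and $\epsilon=\epsilon'$.} The first coordinates give $s-s'=2(a-a')$, so $s=s'$ and $a=a'$. The blocks are then on the same leg, and the second coordinates together with (\ref{sum}) give $\beta=\beta'$. Finally $j-j'=4(n'-n)$ is divisible by 8, so $j=j'$ and $n=n'$. The two blocks are the same.
\end{proof}

\subsubsection{Rigidity}

\begin{lemma}\label{rigid}
In setting (B) the cluster $\Gamma_k$ is locked.
\end{lemma}

\begin{proof}
By (\ref{ext}), the family of paths (\ref{blocks}) is invariant under $\bz(t)\mapsto R\bz(t-2k)$ and under $\bz(t)\mapsto-\bz(t)$. Under these symmetries every turn is equivalent to one with $j=0$ and either $t=k+a$ or $t=5k-1-b$. We describe the surroundings of these two turns.

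At time $t=k+a$, all blocks with $j=0$ and first label entry $a$ are at a maximum of $y$. Their positions are
\begin{equation}\label{stack1}
 (k-a,\ 3k+1+a+2c),\qquad 0\le c\le k-1-a .
\end{equation}
At the same time the blocks with $j=1$ and labels $(0,b',c')$ are on their long legs, with $s=a-k$. Their positions are
\begin{equation}\label{wall1}
 (k-a,\ k+1+a+2c'),\qquad 0\le c'\le k-1 .
\end{equation}
They last turned $2k+1+a+c'$ steps earlier and next turn $2k-a$ steps later. Both numbers exceed $k$.

At time $t=5k-1-b$, all blocks with $j=0$ and second label entry $b$ are at a maximum of $x$, with positions
\begin{equation}\label{stack2}
 (3k+1+b+2c,\ k-b),\qquad 0\le c\le k-1-b .
\end{equation}
The blocks with $j=3$ and labels $(a',b',0)$ are then on their long legs, with $s=-k-1-b$ and positions
\begin{equation}\label{wall2}
 (k+1+b+2a',\ k-b),\qquad 0\le a'\le k-1 .
\end{equation}
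Their adjacent turns are $2k-b$ and $2k+1+a'+b$ steps away, again more than $k$.

In both cases the turning blocks, (\ref{stack1}) or (\ref{stack2}), form a gapless \emph{stack} two sites wide. Directly on its inner side lies a fully occupied \emph{wall}, (\ref{wall1}) or (\ref{wall2}), of the same width and $2k$ sites deep.

Now consider a move of range $r\le k$, and suppose that it displaces a bead of $\Gamma_k$ at time $t$. Let $t_-<t<t_+$ be the nearest times at which that trajectory is unchanged, so that $|t_\pm-t|\le k$. If a coordinate does not reverse between $t_-$ and $t_+$, it changes by the largest possible amount over this interval. Only one path does that, so the move cannot alter this coordinate.

In particular, no wall bead is displaced. A bead in the stack (\ref{stack1}) keeps its $x$ coordinate, which does not reverse within $k$ steps. Its height $y$ satisfies $y(t_-)=y-(t-t_-)$, so its new height $y'$ obeys
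\[
 y-2k\le y(t_-)-(t-t_-)\le y'\le y(t_-)+(t-t_-)=y .
\]
Such a bead can only move straight down, by at most $2k$ sites. A lowest displaced bead of the stack would thus land on an undisplaced bead of the stack or of the wall, which exclusion forbids. The same argument, with $x$ and $y$ interchanged, applies to (\ref{stack2}).

Hence no turning bead is displaced. Any interval $[t_-,t_+]$ as above then lies within a single leg, where neither coordinate can be altered. So no bead of $\Gamma_k$ is displaced.
\end{proof}

\subsection{Non-ergodicity at every filling}\label{main}

\begin{theorem}\label{frag}
Fix $\rho\in(0,1)$ and real $\kappa,U$, and assume setting (A) or (B). There is $\gamma>0$ such that, for all large $L$, every ergodic class $\Cl$ satisfies
\[
 \mathbb P(\Cl)\le e^{-\gamma L^2}.
\]
In particular, there are at least $e^{\gamma L^2}$ classes. Moreover, with probability at least $1-e^{-\gamma L^2}$, at least $\gamma L^2$ particles belong to locked clusters and hop at every step.
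\end{theorem}

A simulation with any fixed start therefore remains at total variation distance at least $1-e^{-\gamma L^2}$ from the Boltzmann distribution, however long it runs.

\begin{proof}
Lemmas \ref{rotor}--\ref{rigid} provide a locked cluster of $M$ particles in a square of side $B$, where $(M,B)=(8,4)$ or $(16k(k+1),10k)$. We show that there are many places where it may independently be present or absent. The particle number is fixed and the density need not be uniform, so we pair regions that have enough particles with regions that have enough room.

\emph{Cells.} Place $q=\lfloor L/\ell\rfloor^2$ disjoint square cells of side $\ell$ on the lattice, indexed by $i\in\mathbb Z_q$. The \emph{core} of a cell is its central square of $A=(\ell-2N_t)^2$ sites. A trajectory that visits the core lies entirely in the cell. Put $\eta=\min(\rho,1-\rho)/4$ and fix $\ell>2N_t$, independent of $L$, so large that
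\begin{equation}\label{ell}
 M\le\eta\ell^2,\qquad A-B^2\ge(1-\eta/2)\ell^2 .
\end{equation}
Choose one position for the cluster in each core. Let $\sigma_i=1$ if the spin up trajectories include that copy of the cluster in cell $i$, and $\sigma_i=0$ otherwise. Each $\sigma_i$ is constant on every class.

\emph{Pairing.} Let $m_i\le\ell^2$ be the number of spin up trajectories contained in cell $i$. Those contained in no cell occupy distinct sites outside the cores at time zero. Hence
\[
 m-(L^2-qA)\le\sum_i m_i\le m .
\]
For large $L$ the average of $m_i/\ell^2$ thus lies in $[3\eta,1-3\eta]$, in every configuration. At least $2\eta q$ cells then have $m_i\ge\eta\ell^2$, and at least $2\eta q$ have $m_i\le(1-\eta)\ell^2$. So at least $4\eta^2q^2$ ordered pairs $(i,i')$ are \emph{good}, meaning that
\begin{equation}\label{good}
 \eta\ell^2\le m_i+m_{i'}\le(2-\eta)\ell^2 .
\end{equation}
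For $d\in\mathbb Z_q$, pair cell $i$ with cell $d-i$, leaving unpaired the at most two cells with $2i=d$. Let $G_d$ be the event that this pairing has at least $\eta^2q$ good unordered pairs. By averaging over $d$, some pairing has at least $(4\eta^2q-2)/2$ of them. For large $L$, therefore, every configuration lies in some $G_d$.

\emph{Conditioning.} Fix $d$. Condition on all spin down trajectories and on all spin up trajectories not contained in a paired cell. Condition also, for each pair, on which spin up particles are contained in one of its two cells, without specifying the cell. These data determine the good pairs, and hence whether $G_d$ occurs.

Different pairs are conditionally independent, because they use disjoint sites and the action is a sum over them. Within a pair at most $2\ell^2$ trajectories are free. Each has at most $2\ell^2 9^{N_t}$ possibilities, and its contribution to the action varies by at most $N_t(|\kappa|+|U|)$. Every allowed arrangement of the pair thus has conditional probability at least
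\[
 \delta=\Bigl[2\ell^2\bigl(9e^{|\kappa|+|U|}\bigr)^{N_t}\Bigr]^{-2\ell^2}.
\]

Take a good pair and select one of its cells, $i$. None of the fixed spin up trajectories enters either core. By (\ref{ell}) and (\ref{good}), the pair holds between $M$ and $2A-2B^2$ free particles. We may place the cluster in cell $i$ and make the other particles static on core sites outside its square, which gives $\sigma_i=1$. We may instead make all of them static on core sites, which gives $\sigma_i=0$. Each value therefore has conditional probability at least $\delta$.

A class prescribes all the $\sigma_i$, so
\[
 \mathbb P(\Cl)\le\sum_d\mathbb P(\Cl\cap G_d)\le q\,(1-\delta)^{\eta^2q}.
\]
By Hoeffding's inequality \cite{Hoeffding}, a sum of $N$ independent indicators of mean at least $\delta$ falls below $\delta N/2$ with probability at most $e^{-\delta^2N/2}$. The same conditioning then gives
\[
 \mathbb P\Bigl(\sum_i\sigma_i<\tfrac12\delta\eta^2q\Bigr)\le q\,e^{-\delta^2\eta^2q/2}.
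\]
Since $q\sim L^2/\ell^2$, all the assertions follow for small enough $\gamma$.
\end{proof}

\subsection{Dependence on the starting configuration}

The memory of the initial state can be large, and it is visible in the observables measured in \cite{M}.

\begin{theorem}\label{start}
The following hold for large $L$.
\begin{itemize}
\item[(i)] All static configurations are connected by Metropolis moves. For $\kappa>0$ and $U\ge0$, the Metropolis algorithm with randomly chosen beads gives the same long-run average of $h$ from all of them. This average and the equilibrium mean of $h$ are both at most $(\log9)/\kappa$.
\item[(ii)] In setting (A) or (B), there is a class on which
\[
 h\ge\min\Bigl\{1,\frac{4(1-\rho)}{21\rho}\Bigr\}-o(1)\qquad(L\to\infty).
\]
\item[(iii)] In setting (A), if $\rho<8/9$ and $m$ is divisible by 8, there are configurations in which no bead can move. A run started there gives $h=1$ and $\chi_{hop}=0$ for all $\kappa$ and $U$.
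\end{itemize}
\end{theorem}

\begin{proof}
(i) Since $U$ is finite, the two spins may be rearranged separately. A static particle can be shifted, one bead at a time, to an adjacent site that is vacant for its spin. What remains is a sliding puzzle of the kind treated in \cite{Wilson}. To exchange two particles on nearest-neighbor sites, bring a vacancy to a site adjacent to both, along a path that avoids them. Exchange them by three shifts around this triangle, and then send the vacancy back. These shifts and exchanges generate all static placements.

The Metropolis chain is irreducible on the set $\Cl_0$ that it can reach from these placements. Its long-run averages are Boltzmann averages restricted to $\Cl_0$. It therefore suffices to bound $\langle h\rangle_E$ for any set $E$ containing all static configurations.

Let $W$ count the allowed placements on one time slice. Let $W_0$ count those with the least possible number $D_0$ of doubly occupied sites. If $2m\le L^2$, then
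\[
 \frac W{W_0}=\binom{L^2}{m}\Big/\binom{L^2-m}{m}\le\binom{2m}{m}\le2^{n_p}.
\]
If $2m>L^2$, then $W/W_0\le\binom{L^2}{m}\le2^{n_p}$ as well. Keeping only the minimal static configurations in the denominator, we obtain
\[
 \langle e^{\kappa J}\rangle_E
 =\frac{\sum_Ee^{-UD}}{\sum_Ee^{-S}}
 \le\frac{W\,9^{n_p(N_t-1)}e^{-UN_tD_0}}{W_0\,e^{-UN_tD_0}}\le9^{n_pN_t}.
\]
Jensen's inequality gives $\kappa\langle h\rangle_E\le\log9$.

(ii) Both clusters satisfy $B^2\le25M/4$. For each spin, place $\nu$ clusters in disjoint squares and make the remaining particles static outside these squares. This is possible if
\[
 \nu M\le m,\qquad \nu(B^2-M)\le L^2-m,\qquad \nu\le\lfloor L/B\rfloor^2 .
\]
The number $\theta=\min\{\rho,4(1-\rho)/21\}$ is at most $4/25$, so all three conditions can be met with $\nu M=(\theta-o(1))L^2$. The locked particles hop at every step. Hence $h\ge\nu M/m$ throughout the class.

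(iii) Translate rotors by $(3i,3j)$ and shift them in time by $i+j$. Nearest neighbors in this array occupy perpendicular rectangles, whose half-widths add up to 3. Diagonal neighbors occupy parallel rectangles of thickness 2, offset by 3. No rectangles overlap, so a square of side $3w+1$ holds $w^2$ rotors. For $\rho<8/9$ and large $L$, all particles of each spin can therefore be placed in rotors, and Lemma~\ref{rotor} applies.
\end{proof}

Part (iii) already applies at the sizes simulated in \cite{M}. For $L=40$ and $N_t=100$ there is room for 169 rotors of each spin, while fillings of 30\%, 50\% and 60\% need 60, 100 and 120.

Part (i) answers a question left open there: the random start is always connected to the minimum energy start. The annealed starts were obtained from static ones by Metropolis moves, so they also lie in $\Cl_0$. The differences observed among these starts thus reflect slow relaxation rather than disconnection. Their eventual agreement, however, would not establish ergodicity. By Theorem~\ref{frag}, $\Cl_0$ has exponentially small weight, and the locked clusters that have positive density in equilibrium never appear in it.

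\section{Conclusions}

We have shown that the hopping model breaks into exponentially many ergodic classes, each of exponentially small weight. This occurs at every filling and every coupling, including the dilute regime and the case $U=0$. Enlarging the moves does not remove it: for any fixed range $r$ it persists whenever $N_t$ is a multiple of $48r$, and hence at arbitrarily low temperatures. In this sense the proposal of \cite{M}, that the loss of ergodicity belongs to the trajectories rather than to one algorithm, is correct. The ingredients are exclusion, distinguishable particles and the speed limit imposed by discrete time.

The results have definite limits. Values of $N_t$ outside the stated divisibility conditions are not treated, nor are algorithms that move entire trajectories or cut them open. Our rate $\gamma$ is very small and depends on $N_t$, so Theorem~\ref{frag} does not account for the susceptibility peaks seen at $L\le50$. Finally, the theorems concern Monte Carlo dynamics. They hold even for $\kappa<\log4$, where by Proposition~\ref{pos} the transfer matrix defines no Hermitian Hamiltonian, and we draw no conclusion from them about eigenstate thermalization in real time.

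\end{document}
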